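\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={135mm,210mm},centering]{geometry}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of $(H,H^2)$-smoothing]{A short proof of $(H,H^2)$-smoothing and finite-dimensionality for the stochastic Navier-Stokes equations on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
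\keywords{Navier-Stokes equations; additive noise; smoothing effect; random attractor; fractal dimension}

\begin{abstract}
Cui, Liu and Xin proved that the Navier-Stokes equations on $\TT^2$, with a force in the phase space $H$ and a small additive white noise of intensity $h\in H^3$, have a tempered $(H,H^2)$-random attractor of finite fractal dimension in $H^2$. We give a short proof, valid for every $h\in H^2$ without any smallness condition. One time-weighted energy inequality yields both the $H^2$ absorbing set and the $(H,H^2)$-smoothing effect. The logarithm of the smoothing constant is integrable, so an elementary covering argument bounds the dimension in $H^2$. No dimension estimate in $H$ is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Navier-Stokes (NS) equations on the torus $\TT^2$ of side $L>0$,
\begin{equation}\label{sns}
\dd u+\big(-\nu\Delta u+(u\cdot\nabla)u+\nabla p\big)\,\dd t=f\,\dd t+h\,\dd W,\qquad \nabla\cdot u=0.
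\end{equation}
Here $\nu>0$ and $W$ is a two-sided scalar Wiener process. The time-independent fields $f$ and $h$ lie in the space $H$ of square integrable, divergence-free periodic vector fields of mean zero.

For $h=0$ the equations have a global attractor $\A_0$, which is bounded in $H^2$ \cite[Proposition 12.4]{Rob}. The usual proof of this bound differentiates the equation in time, which the noise does not allow. Random attractors in $H$ go back to \cite{CF,CDF}, and their dimension was studied in \cite{Deb,LR}. Cui, Liu and Xin \cite{CLX} obtained compactness, attraction and finite fractal dimension in $H^2$ under the hypotheses
\begin{equation}\label{old}
f\in H,\qquad h\in H^3,\qquad \|\nabla h\|_{L^\infty}<\sqrt\pi\,\nu\lambda_1,
\end{equation}
where $\lambda_1=4\pi^2/L^2$. See \cite{LSX,LSSX} for related results on fractional and anisotropic equations.

The argument of \cite{CLX} first bounds solutions in $H$ and $H^1$. It then estimates, in $H^1$ and $H^2$, their distance to a deterministic trajectory on $\A_0$. The resulting $H^2$ bound enters a chain of three Lipschitz estimates, which are joined at random times. Finally, the bi-spatial attractor theory of \cite{CLL} and the dimension bound in $H$ of \cite{LR} are invoked. The purpose of this paper is to reach the same conclusions directly.

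\subsection*{Main results and techniques}

We state the results for the same random dynamical system (RDS) $\phi$ as in \cite{CLX}. It is generated by the equation for $v=u-hz(\theta_t\omega)$,
\begin{equation}\label{rns}
\frac{\dd v}{\dd t}+\nu Av+B\big(v+hz(\theta_t\omega)\big)=f+(h-\nu Ah)\,z(\theta_t\omega),
\end{equation}
where $A$ is the Stokes operator, $B$ is the projected convection term and $z$ is a scalar Ornstein-Uhlenbeck process (see Section~\ref{sec3}). The following statements contain the three main theorems of \cite{CLX}, since their hypotheses are weaker than \eqref{old}.

\begin{main}[$H^2$ random absorbing set]\label{M1}
Let $f\in H$ and $h\in H^2$. There is a tempered random variable $\rho$ such that
\[
\B_{H^2}(\omega)=\big\{v\in H^2:\ \dist_{H^2}(v,\A_0)\le\sqrt{\rho(\omega)}\,\big\}
\]
is an absorbing set for $\phi$. Moreover, $\phi$ has a random attractor $\A$ in $H$, and $\A$ is a tempered random set in $H^2$.
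\end{main}

\begin{main}[$(H,H^2)$-random attractor]\label{M2}
Let $f\in H$ and $h\in H^2$. Then $\A$ is an $(H,H^2)$-random attractor. The fractal dimension of $\A(\omega)$ in $H^2$ is bounded by a finite constant independent of $\omega$.
\end{main}

\begin{main}[$(H,H^2)$-smoothing effect]\label{M3}
Let $f\in H$ and $h\in H^2$. For every tempered random set $\fD$ in $H$ there is a random variable $L_{\fD}$ such that
\[
\|\phi(1,\theta_{-1}\omega,v_1)-\phi(1,\theta_{-1}\omega,v_2)\|_{H^2}^2\le L_{\fD}(\omega)\,\|v_1-v_2\|_H^2
\]
for all $\omega\in\Omega$ and $v_1,v_2\in\fD(\theta_{-1}\omega)$.
\end{main}

In particular, the random smoothing time of \cite{CLX} can be taken equal to $1$. The proofs rest on two estimates, both on a time interval of length one.

First, we subtract from $u$ the field $h$ times the error of a fine polygonal approximation of the Wiener path. This error is uniformly small, so the energy and enstrophy inequalities have constant coefficients. They give an absorbing ball in $H$ and, for solutions starting in that ball, a bound on $\int_{1/2}^1\|u\|_{H^2}^2\,\dd t$ with finite expectation.

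Second, this time integral is all that smoothing requires. Since $H^2$ functions are multipliers on $L^2$, $H^1$ and $H^2$, the difference $w$ of two solutions obeys the same energy inequality in all three spaces. One application of Gronwall's lemma to
\[
\|w\|_H^2+\tau\|w\|_{H^1}^2+\tfrac12\tau^2\|w\|_{H^2}^2,\qquad \tau=\nu(t-\tfrac12),
\]
then gains two derivatives, without any pointwise $H^2$ bound on the solutions. The same computation for the difference between $u$ and a solution of the linear Stokes equation gives the $H^2$ absorbing set.

The ingredients have well-known origins, and the contribution here is their combination. Crauel and Flandoli \cite{CF} already treated large noise in $H$ by making the subtracted process small, in their case by strong damping. The polygon is a pathwise variant of that device, in the spirit of Hopf's extension of boundary data. Time weights are classical in parabolic regularity; see \cite[Chapter 2]{KS} for the stochastic NS equations. Subtracting a Stokes solution is also standard \cite{Fla}, and cancelling $f$ by a comparison is the idea used in \cite{CLX}, there with a nonlinear trajectory. The covering argument descends from Ladyzhenskaya \cite{Lad} (see the survey \cite{Zel}) and was combined with the ergodic theorem in \cite{Deb,LR,SZ}. We prove the form of each that we need.

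Beyond textbook analysis and probability, we quote only the basic theory of weak solutions of the two-dimensional NS equations and the classical existence criterion for attractors (Lemma~\ref{exist}). No result of \cite{CLX} is used.

\subsection*{Organization of the paper}

Section~\ref{sec2} fixes the terminology. Section~\ref{sec3} sets up the equations and proves the first estimate. Section~\ref{sec4} proves the second estimate and Main Theorem~\ref{M1}. Main Theorems~\ref{M3} and~\ref{M2} follow in Sections~\ref{sec5} and~\ref{sec6}.

\section{Preliminaries: random attractors and fractal dimension}\label{sec2}

Let $(\Omega,\mathcal F,\mathbb P)$ be the two-sided Wiener space with its Borel $\sigma$-algebra. The shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ form an ergodic measure-preserving flow \cite{Arn}. As in \cite{CLX}, we replace $\Omega$ by a shift-invariant Borel subset of full measure. This subset is fixed in Section~\ref{sec3}.

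An RDS on a separable Banach space $X$ is a measurable map $\varphi:[0,\infty)\times\Omega\times X\to X$, continuous in the last variable, such that
\[
\varphi(0,\omega,x)=x,\qquad \varphi(t+s,\omega,x)=\varphi\big(t,\theta_s\omega,\varphi(s,\omega,x)\big).
\]
Write $\dist_X(E,F)=\sup_{a\in E}\inf_{b\in F}\|a-b\|_X$. A family of nonempty sets $\fD(\omega)\subset X$ is a \emph{random set} if $\dist_X(x,\fD(\cdot))$ is measurable for each $x\in X$. A random variable $\zeta$ is \emph{tempered} if $e^{-\varepsilon t}\zeta(\theta_{-t}\omega)\to0$ as $t\to\infty$, for all $\varepsilon>0$ and all $\omega$. A random set is tempered if the norms of its elements are bounded by such a variable. The class of tempered random sets in $X$ is denoted by $\D_X$.

\begin{definition}
A random set $\B$ is \emph{absorbing} if for each $\fD\in\D_X$ there is a random variable $T$ such that $\varphi(t,\theta_{-t}\omega,\fD(\theta_{-t}\omega))\subset\B(\omega)$ for all $\omega$ and $t\ge T(\omega)$.
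\end{definition}

\begin{definition}
Let $Y$ be a Banach space continuously embedded in $X$. An \emph{$(X,Y)$-random attractor} is a set $\A\in\D_Y$, with values compact in $Y$, such that $\varphi(t,\omega,\A(\omega))=\A(\theta_t\omega)$ for all $t\ge0$ and $\omega$, and
\[
\lim_{t\to\infty}\dist_Y\big(\varphi(t,\theta_{-t}\omega,\fD(\theta_{-t}\omega)),\A(\omega)\big)=0,\qquad \fD\in\D_X,\ \omega\in\Omega.
\]
For $Y=X$ it is called a \emph{random attractor in $X$}.
\end{definition}

\begin{lemma}[\cite{FS}; see also \cite{CF}]\label{exist}
An RDS on $X$ with a compact absorbing set in $\D_X$ has a unique random attractor in $X$.
\end{lemma}

Being tempered and invariant, the attractor is contained in every absorbing set.

If $E\subset Y$ is compact and $\mathcal N(E,\varepsilon)$ is the least number of $\varepsilon$-balls of $Y$ that cover it, its \emph{fractal dimension} in $Y$ is
\[
d_f^Y(E)=\limsup_{\varepsilon\to0}\frac{\log\mathcal N(E,\varepsilon)}{\log(1/\varepsilon)}.
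\]

\section{The Navier-Stokes equations and an absorbing set in $H$}\label{sec3}

\subsection{Function spaces}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ inner product and norm, and let $P$ be the orthogonal projection onto $H$. The Stokes operator $A=-P\Delta$ has an orthonormal basis of eigenfunctions $e_j$ in $H$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. We put $H^k=D(A^{k/2})$ and
\[
\|u\|_k=\|u\|_{H^k}=\|A^{k/2}u\|,
\]
with $H^0=H$ and $H^{-1}$ the dual of $H^1$. Then $\lambda_1\|u\|_k^2\le\|u\|_{k+1}^2$, and closed balls of $H^2$ are compact in $H$.

From now on $f\in H$ and $h\in H^2$. The constants $C,c_0,c_1,c_2$ depend only on $\nu$, $L$ and upper bounds for $\|f\|$ and $\|h\|_2$. The value of $C$ may change at each occurrence.

Let $B(a,b)=P((a\cdot\nabla)b)$ and $B(u)=B(u,u)$. On $\TT^2$ one has the classical identities (see \cite{Rob,Tem})
\begin{equation}\label{orth}
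(B(u),u)=(B(u),Au)=0,\qquad u\in H^2.
\end{equation}

\begin{lemma}
For $a,b,u\in H^2$,
\begin{align}
\|B(a,b)\|_{k-1}+\|B(b,a)\|_{k-1}&\le C\|a\|_2\|b\|_k, && k=0,1,2,\label{B1}\\
\|B(u)\|_{k-1}&\le C\|u\|_{k+1}^2, && k=0,1.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Since $B(a,b)=P\sum_i\partial_i(a_ib)$ and $P$ commutes with derivatives on the torus, both terms on the left of \eqref{B1} are at most $C\|\nabla^k(a\otimes b)\|$. By the Leibniz rule, for $k=0,1,2$ this is bounded by a constant times, respectively,
\begin{gather*}
\|a\|_{L^\infty}\|b\|,\qquad \|a\|_{L^\infty}\|\nabla b\|+\|\nabla a\|_{L^4}\|b\|_{L^4},\\
\|a\|_{L^\infty}\|\nabla^2b\|+\|\nabla a\|_{L^4}\|\nabla b\|_{L^4}+\|\nabla^2a\|\,\|b\|_{L^\infty}.
\end{gather*}
The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give \eqref{B1}, and hence \eqref{B2} for $k=1$. For $k=0$ use $\|B(u)\|_{-1}\le C\|u\|_{L^4}^2$.
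\end{proof}

\subsection{The random dynamical system}

Let $z(\omega)=-\int_{-\infty}^0e^s\omega(s)\,\dd s$. On an invariant Borel set of full measure $z$ is tempered, $t\mapsto z(\theta_t\omega)$ is continuous, and
\[
z(\theta_t\omega)=z(\omega)-\int_0^tz(\theta_s\omega)\,\dd s+\omega(t).
\]
For such $\omega$ and each initial value in $H$, the Galerkin method gives a unique weak solution of \eqref{rns} in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);H^1)$. These solutions define the RDS $\phi$; see \cite{CF,Fla,KS}.

It is convenient to return to the velocity $u$, that is, to the RDS
\begin{equation}\label{conj}
\psi(t,\omega,a)=\phi\big(t,\omega,a-hz(\omega)\big)+hz(\theta_t\omega).
\end{equation}
The function $u(t)=\psi(t,\omega,a)$ solves
\begin{equation}\label{path}
\frac{\dd}{\dd t}\big(u-\omega(t)h\big)=f-\nu Au-B(u),\qquad u(0)=a.
\end{equation}
Translation by $hz(\omega)$ is an isometry of $H$ and of $H^2$, and it preserves $\D_H$ and $\D_{H^2}$. Hence absorbing sets and attractors of $\phi$ and $\psi$ correspond under this translation, and the attractors have the same dimension.

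All differential inequalities below are derived for the Galerkin approximations of \eqref{path}. In these, $a,f,h,B$ are replaced by $P_Na,P_Nf,P_Nh,P_NB$, where $P_N$ is the orthogonal projection onto the span of $e_1,\dots,e_N$. We omit the index $N$. The relations \eqref{orth}--\eqref{B2} remain true on $P_NH$, and no constant depends on $N$. At each time the approximations converge weakly in $H$ to the solution. The estimates \eqref{diss}, \eqref{H2} and \eqref{lip} therefore pass to the limit by weak lower semicontinuity.

\subsection{Two random variables}

For an interval $J$ let
\[
[\omega]_J=\sup_{s,t\in J,\ s\ne t}\frac{|\omega(t)-\omega(s)|}{|t-s|^{1/3}}.
\]
With $\lambda=\nu\lambda_1/2$, put
\[
K(\omega)=\big(1+[\omega]_{[0,1]}\big)^3,\qquad R(\omega)=\sum_{j=0}^\infty e^{-\lambda j}K(\theta_{-j}\omega).
\]
Note that $1\le K\le R$, and that $|\omega(t)|\le K(\omega)$ for $t\in[0,1]$.

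\begin{lemma}\label{ergodic}
There are a constant $\kappa$ and an invariant Borel set of full measure on which $R$ is finite and, as $t,n\to\infty$,
\begin{equation}\label{erg}
R(\theta_{-t}\omega)^2=o(t),\qquad \sum_{j=1}^nR(\theta_{-j}\omega)^2\le\kappa n+o(n).
\end{equation}
In particular $K$, $R$ and $e^{cR^2}$ are tempered there, for every $c>0$.
\end{lemma}

\begin{proof}
Define $R_*$ in the same way as $R$, with $[-1,1]$ in place of $[0,1]$. By Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{RY}, $[\omega]_{[-1,1]}$ has all moments. Thus $\kappa:=\mathbb E R_*^2<\infty$ by Minkowski's inequality. Consider the set of $\omega$ for which $s\mapsto R_*(\theta_s\omega)^2$ is locally integrable on $\R$ and
\[
I(t):=\int_{-t}^0R_*(\theta_s\omega)^2\,\dd s=\kappa t+o(t),\qquad t\to\infty.
\]
This set is Borel and invariant, and it has full measure by Birkhoff's theorem. If $s\in[-t,1-t]$, then $[-t,1-t]\subset[s-1,s+1]$, so $R(\theta_{-t}\omega)\le R_*(\theta_s\omega)$. Hence $R(\theta_{-t}\omega)^2\le I(t)-I(t-1)$ for every real $t$, which gives all the assertions.
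\end{proof}

From now on $\Omega$ is the intersection of this set with the one chosen for $z$.

\subsection{An absorbing ball in $H$}

\begin{lemma}[Energy and enstrophy]\label{energy}
The solution $u$ of \eqref{path} satisfies, with $K=K(\omega)$,
\begin{gather}
\|u(t)\|\le e^{-\lambda t}\|a\|+CK,\qquad 0\le t\le1,\label{diss}\\
\int_{1/2}^1\|u(t)\|_2^2\,\dd t\le C\big(\|a\|^2+K^2\big).\label{enst}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1]$ be a constant to be chosen, and let $n=\lceil K/\varepsilon^3\rceil$. On each interval $[i/n,(i+1)/n]\subset[0,1]$ the oscillation of $\omega$ is at most $[\omega]_{[0,1]}n^{-1/3}\le\varepsilon$. So the piecewise linear interpolant $\ell$ of $\omega$ at the points $i/n$, and the error $\eta=\omega-\ell$, satisfy
\[
\eta(0)=0,\qquad |\eta|\le\varepsilon,\qquad |\ell'|\le n\varepsilon\le2K/\varepsilon^2.
\]
By \eqref{path}, the function $w=u-\eta h$ is piecewise $C^1$, with $w(0)=a$ and
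\begin{equation}\label{weq}
w'+\nu Aw+B(u)=g,\qquad g:=f+\ell'h-\nu\eta Ah.
\end{equation}

Let $k\in\{0,1\}$. By \eqref{orth} and \eqref{B2},
\[
|(B(u),A^kw)|=|\eta|\,|(B(u),A^kh)|\le C\varepsilon\|u\|_{k+1}^2\|h\|_{k+1}\le c_0\varepsilon\big(\|w\|_{k+1}^2+1\big),
\]
where $c_0>0$ does not depend on $\varepsilon$. Fix $\varepsilon=\min\{1,\nu/(4c_0)\}$. Then $\|g\|\le CK$, and since $2k\le k+1$,
\[
|(g,A^kw)|\le CK\|w\|_{k+1}\le\frac\nu4\|w\|_{k+1}^2+CK^2.
\]
Testing \eqref{weq} with $A^kw$ therefore gives
\begin{equation}\label{ee}
\frac{\dd}{\dd t}\|w\|_k^2+\nu\|w\|_{k+1}^2\le CK^2,\qquad k=0,1.
\end{equation}
The case $k=0$ yields $\|w(t)\|^2\le e^{-2\lambda t}\|a\|^2+CK^2$. Adding $\nu t$ times the case $k=1$ to the case $k=0$, we get
\[
\frac{\dd}{\dd t}\big(\|w\|^2+\nu t\|w\|_1^2\big)+\nu^2t\|w\|_2^2\le CK^2,
\]
so $\nu^2\int_0^1t\|w\|_2^2\,\dd t\le\|a\|^2+CK^2$. As $\|u-w\|_2\le\|h\|_2$, both claims follow.
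\end{proof}

\begin{lemma}[$H$ absorbing set]\label{ball}
There is a constant $c_1$ such that
\[
\B(\omega)=\{a\in H:\ \|a\|\le c_1R(\omega)\}
\]
is an absorbing set for $\psi$.
\end{lemma}

\begin{proof}
Let $\fD\in\D_H$ be bounded by the tempered variable $\zeta$, and let $a\in\fD(\theta_{-t}\omega)$. Write $t=s+n$ with $s\in[0,1)$ and $n$ an integer. Apply \eqref{diss} on an interval of length $s$ and then on $n$ unit intervals:
\[
\|\psi(t,\theta_{-t}\omega,a)\|\le e^{-\lambda n}\big(\zeta(\theta_{-t}\omega)+CK(\theta_{-t}\omega)\big)+C\sum_{j=1}^ne^{-\lambda(j-1)}K(\theta_{-j}\omega).
\]
The second term is at most $CR(\omega)$. The first tends to zero, so it is at most $1\le R(\omega)$ for all large $t$.\footnote{The entrance time can be chosen Borel measurable. The sets $Z_m$ of those $\omega$ for which the first term exceeds $1$ at some $t\ge m$ are analytic and have empty intersection. By Novikov's separation theorem \cite[Section 28]{Kec}, they are contained in Borel sets $Z_m'$ with empty intersection. Take $T(\omega)=\min\{m:\omega\notin Z_m'\}$.}
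\end{proof}

\section{An $H^2$ random absorbing set}\label{sec4}

\subsection{A weighted energy inequality}

The next lemma provides the gain of two derivatives, both here and in Section~\ref{sec5}.

\begin{lemma}\label{key}
Let $w\in C^1([\frac12,1];P_NH)$, $m\in L^2(\frac12,1)$ and $r\ge0$. Suppose that
\begin{equation}\label{hyp}
\|w'+\nu Aw\|_{k-1}\le m(t)\big(\|w\|_k+r\big),\qquad k=0,1,2.
\end{equation}
Then, with $C$ depending only on $\nu$,
\[
\|w(1)\|_2\le C\exp\Big(C\int_{1/2}^1m^2\,\dd t\Big)\big(\|w(\tfrac12)\|+r\big).
\]
\end{lemma}

\begin{proof}
We have $(w'+\nu Aw,A^kw)\le m(\|w\|_k+r)\|w\|_{k+1}$. By Young's inequality,
\[
\frac{\dd}{\dd t}\|w\|_k^2+\nu\|w\|_{k+1}^2\le\frac2\nu m^2\big(\|w\|_k^2+r^2\big),\qquad k=0,1,2.
\]
Put $\tau=\nu(t-\frac12)$ and $E=r^2+\|w\|^2+\tau\|w\|_1^2+\frac12\tau^2\|w\|_2^2$. Then
\begin{align*}
E'&=\Big(\frac{\dd}{\dd t}\|w\|^2+\nu\|w\|_1^2\Big)+\tau\Big(\frac{\dd}{\dd t}\|w\|_1^2+\nu\|w\|_2^2\Big)+\frac{\tau^2}2\frac{\dd}{\dd t}\|w\|_2^2\\
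&\le Cm^2E.
\end{align*}
Since $E(\frac12)=r^2+\|w(\frac12)\|^2$ and $E(1)\ge\frac{\nu^2}8\|w(1)\|_2^2$, Gronwall's lemma finishes the proof.
\end{proof}

\subsection{The $H^2$ bound and the absorbing set}

\begin{lemma}[$H^2$ bound]\label{bound}
For all $a\in H$ and $\omega\in\Omega$,
\begin{equation}\label{H2}
\|\psi(1,\omega,a)\|_2\le e^{C(\|a\|^2+K(\omega)^2)}.
\end{equation}
\end{lemma}

\begin{proof}
We remove the force and the noise with a solution of the Stokes equation. Let
\begin{gather*}
y(t)=(\nu A)^{-1}f+\sum_j\xi_j(t)(h,e_j)e_j,\\
\xi_j(t)=\omega(t)-\nu\lambda_j\int_0^te^{-\nu\lambda_j(t-s)}\omega(s)\,\dd s.
\end{gather*}
Since $|\xi_j|\le2K$ on $[0,1]$, we have $\|y(t)\|_2\le\nu^{-1}\|f\|+2K\|h\|_2\le CK$ there. Since $(\xi_j-\omega)'=-\nu\lambda_j\xi_j$, we have $(y-\omega h)'=f-\nu Ay$. Subtracting this from \eqref{path} shows that $w=u-y$ is $C^1$ and solves
\[
w'+\nu Aw=-B(u,w+y).
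\]
By \eqref{B1}, condition \eqref{hyp} holds with $m=C\|u\|_2$ and $r=CK$. Lemmas~\ref{key} and~\ref{energy} give
\[
\|u(1)\|_2\le\|y(1)\|_2+\|w(1)\|_2\le CK+Ce^{C(\|a\|^2+K^2)}\big(\|a\|+K\big).
\]
As $K\ge1$, this implies \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M1}]
By the cocycle property,
\begin{equation}\label{last}
\psi(t,\theta_{-t}\omega,a)=\psi\big(1,\theta_{-1}\omega,\psi(t-1,\theta_{-(t-1)}\theta_{-1}\omega,a)\big),\qquad t\ge1.
\end{equation}
So Lemmas~\ref{ball} and~\ref{bound} show that the closed ball of $H^2$ with center $0$ and radius $\varrho(\omega)=\exp(CR(\theta_{-1}\omega)^2)$ is absorbing for $\psi$. This ball is compact in $H$, and it is tempered by Lemma~\ref{ergodic}. By Lemma~\ref{exist}, $\psi$ has a random attractor $\A^\psi$ in $H$, contained in this ball and in $\B$. The attractor of $\phi$ is $\A(\omega)=\A^\psi(\omega)-hz(\omega)$, and its elements have $H^2$ norm at most $\varrho(\omega)+\|h\|_2|z(\omega)|$.

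The set $\A$ is also measurable in $H^2$. Indeed, $\dist_{H^2}(x,\A(\omega))<r$ if and only if $\A(\omega)$ meets a closed $H^2$ ball $Q$ with center $x$ and rational radius less than $r$. Both $Q$ and $\A(\omega)$ are compact in $H$. They therefore meet if and only if $\inf_q\dist_H(q,\A(\omega))=0$, where $q$ runs through a countable dense subset of $Q$. Thus $\A\in\D_{H^2}$.

Finally, $\A_0$ is invariant and bounded in $H$, so \eqref{H2} with $h=0$ shows that it is bounded in $H^2$. Define a tempered random variable $\rho$ by
\[
\sqrt{\rho(\omega)}=\varrho(\omega)+\|h\|_2|z(\omega)|+\sup_{b\in\A_0}\|b\|_2.
\]
Then $\B_{H^2}(\omega)$ contains the translate by $-hz(\omega)$ of the ball above, so it is absorbing for $\phi$. It is a random set, because its distance to a fixed point is a monotone function of $\rho(\omega)$.
\end{proof}

\section{The $(H,H^2)$-smoothing effect}\label{sec5}

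\begin{theorem}[$(H,H^2)$-smoothing]\label{smooth}
For all $a_1,a_2\in H$ and $\omega\in\Omega$,
\begin{equation}\label{lip}
\|\psi(1,\omega,a_1)-\psi(1,\omega,a_2)\|_2\le e^{C(\|a_1\|^2+\|a_2\|^2+K(\omega)^2)}\,\|a_1-a_2\|.
\end{equation}
\end{theorem}

\begin{proof}
Let $u_i$ solve \eqref{path} with $u_i(0)=a_i$. The difference $w=u_1-u_2$ satisfies
\begin{equation}\label{diff}
w'+\nu Aw=-B(u_1,w)-B(w,u_2).
\end{equation}
By \eqref{B1}, condition \eqref{hyp} holds with $m=C(\|u_1\|_2+\|u_2\|_2)$ and $r=0$. Lemma~\ref{key} and \eqref{enst} give
\[
\|w(1)\|_2\le e^{C(\|a_1\|^2+\|a_2\|^2+K^2)}\|w(\tfrac12)\|.
\]
On $[0,\frac12]$ we use the usual uniqueness estimate. We have $(B(u_1,w),w)=0$, while Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C\|w\|\|w\|_1$ gives
\[
|(B(w,u_2),w)|\le\nu\|w\|_1^2+C\|u_2\|_1^2\|w\|^2.
\]
Testing \eqref{diff} with $w$ thus yields $\frac{\dd}{\dd t}\|w\|^2\le C\|u_2\|_1^2\|w\|^2$. Integrating \eqref{ee} with $k=0$ for the solution $u_2$ shows that $\int_0^1\|u_2\|_1^2\,\dd t\le C(\|a_2\|^2+K^2)$. Hence
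\[
\|w(\tfrac12)\|\le e^{C(\|a_2\|^2+K^2)}\|a_1-a_2\|,
\]
and \eqref{lip} follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M3}]
Let $\fD$ be bounded by $\zeta$. Apply \eqref{lip} at $\theta_{-1}\omega$ with $a_i=v_i+hz(\theta_{-1}\omega)$. In view of \eqref{conj}, the assertion holds with
\[
L_{\fD}(\omega)=\exp\Big(C\big(\zeta(\theta_{-1}\omega)^2+z(\theta_{-1}\omega)^2+K(\theta_{-1}\omega)^2\big)\Big).\qedhere
\]
\end{proof}

\section{The $(H,H^2)$-random attractor}\label{sec6}

\begin{proof}[Proof of Main Theorem~\ref{M2}]
By \eqref{conj} it suffices to treat $\A^\psi$. We already know that it is invariant and belongs to $\D_{H^2}$. Fix $\omega$ and write
\[
X_j=\A^\psi(\theta_{-j}\omega),\qquad S_j=\psi(1,\theta_{-j}\omega,\cdot),\qquad R_j=R(\theta_{-j}\omega).
\]
Then $S_jX_j=X_{j-1}$ and $X_j\subset\B(\theta_{-j}\omega)$. By Theorem~\ref{smooth} there is a constant $c_2$ such that, with $\Lambda_j=e^{c_2R_j^2}$,
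\begin{equation}\label{Sj}
\|S_ja-S_jb\|_2\le\Lambda_j\|a-b\|,\qquad a,b\in\B(\theta_{-j}\omega).
\end{equation}

\emph{Compactness and attraction.}
Since $X_1$ is compact in $H$, \eqref{Sj} shows that $X_0=S_1X_1$ is compact in $H^2$. Let $\fD\in\D_H$ and $F_t=\psi(t-1,\theta_{-t}\omega,\fD(\theta_{-t}\omega))$. Then $F_t\subset\B(\theta_{-1}\omega)$ for large $t$, and $\dist_H(F_t,X_1)\to0$. By \eqref{last} and \eqref{Sj},
\[
\dist_{H^2}\big(\psi(t,\theta_{-t}\omega,\fD(\theta_{-t}\omega)),X_0\big)\le\Lambda_1\dist_H(F_t,X_1)\longrightarrow0.
\]
So $\A^\psi$ is an $(H,H^2)$-random attractor.

\emph{Dimension.}
Put $\delta=e^{-c_2\kappa-2}$, with $\kappa$ from Lemma~\ref{ergodic}. By compactness, the closed unit ball of $H^2$ is covered by finitely many sets of $H$-diameter at most $\delta$. Their number $M$ does not depend on $\omega$.

If $F\subset X_j$ has $H$-diameter at most $r$, then by \eqref{Sj} the set $S_jF$ lies in a closed $H^2$ ball of radius $\Lambda_jr$. By translation and scaling, $S_jF$ is a union of at most $M$ subsets of $X_{j-1}$ of $H$-diameter at most $\delta\Lambda_jr$.

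Start from $X_n$, whose $H$-diameter is at most $2c_1R_n$. Use this observation for $j=n,n-1,\dots,2$, and then apply \eqref{Sj} with $j=1$. We find that $X_0$ is a union of at most $M^{n-1}$ sets of $H^2$-diameter at most
\[
2c_1R_n\,\delta^{n-1}\Lambda_1\cdots\Lambda_n=2c_1R_n\,\delta^{n-1}\exp\Big(c_2\sum_{j=1}^nR_j^2\Big)\le e^{-2n+o(n)},
\]
where the last step uses \eqref{erg}. Hence $\mathcal N(X_0,e^{-n})\le M^{n-1}$ in $H^2$ for all large $n$. For $e^{-n}\le\varepsilon<e^{-(n-1)}$ this gives $\log\mathcal N(X_0,\varepsilon)\le\log M\cdot\log(1/\varepsilon)$. Therefore
\[
d_f^{H^2}\big(\A(\omega)\big)=d_f^{H^2}(X_0)\le\log M,\qquad\omega\in\Omega.\qedhere
\]
\end{proof}

\end{document}
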